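\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Heron triangles, circumcentres and infinite families of 6-clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Proj}{{\mathbb P}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\gam}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\cG}{{\cal G}}

\begin{document}
\maketitle

\begin{abstract}
An $n$-cluster is a set of $n$ lattice points in the plane, no three on a line and no four on a circle, whose mutual distances are all integers; any three of its points form a Heron triangle. Computer searches have found examples for $n\leq 7$, and a conjecture of Erd\H{o}s and Noll predicts that if there is one $n$-cluster then there are infinitely many, up to scaling. We prove this for $n\leq 6$. More precisely, every isosceles Heron triangle extends, after rescaling, to infinitely many 6-clusters, and the possible positions of the fourth point are dense in the plane. We also give an explicit family of 6-clusters depending rationally on a parameter, and two infinite families of seven lattice points which each fail just one of the conditions for a 7-cluster. The construction adjoins circumcentres to a rational quadrilateral, and leads to a tower of two elliptic curves of positive rank.
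\end{abstract}

\section{Introduction}

A triangle with rational sides and rational area is called a Heron triangle. Such triangles are plentiful, but they quickly become scarce when further lengths are required to be rational. Two neighbouring problems in Guy's collection \cite{guy} illustrate this. Problem D21 asks for a Heron triangle with three rational medians. Buchholz and Rathbun used an elliptic curve to find infinitely many with two rational medians \cite{br1,br2}, and Hone expressed the sides, medians and areas in their family in terms of Somos-5 sequences \cite{hone}. Problem D20, going back to Erd\H{o}s, asks for sets of points with rational mutual distances which are in \emph{general position}, meaning that no three are collinear and no four are concyclic. Our purpose is to construct infinite families for the Heron version of the second problem.

Following Noll and Bell \cite{nb}, an \emph{$n$-cluster} is a set of $n$ points of $\Z^2$ in general position with integer mutual distances. It is \emph{primitive} if these distances have no common factor. We say that a set is a \emph{rational $n$-cluster} if it becomes congruent to an $n$-cluster after scaling by a positive integer. The smallest 6-cluster is
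\begin{equation}\label{smallest}
(0,0),\ (132,-720),\ (546,-272),\ (960,-720),\ (1155,540),\ (546,1120),
\end{equation}
with diameter $1886$. Noll and Bell found 91 non-similar 6-clusters by computer. The first 7-clusters were discovered by Simmons and Noll in 2006, and more than a thousand were later obtained by Kurz, Noll, Rathbun and Simmons \cite{knrs}. No 8-cluster is known.

If one drops the requirement that the points lie in $\Z^2$, so that areas may be irrational, then there are parametric constructions for six points due to Kemnitz \cite{kemnitz}, and examples with seven points due to Kreisel and Kurz \cite{kk}. As in the problem of medians, where Euler had already found infinitely many triangles with rational sides and three rational medians, the rationality of the area is a serious extra constraint.

The Erd\H{o}s--Noll ``infinite-or-bust'' conjecture, recorded in \cite{knrs}, asserts in the planar case that for each $n\geq3$ the number of primitive $n$-clusters is either zero or infinite. As far as we know, no infinite family of 6-clusters has been found before. For four points, on the other hand, there is the following theorem of Almering \cite{almering}, later extended by Berry \cite{berry}.

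\begin{thm}\label{alm}
For any triangle with rational sides, the points at rational distance from all three vertices are dense in the plane.
\end{thm}

We prove a result of the same kind for six points, where twelve new distances must be rational instead of three. The configuration (\ref{smallest}) gives a hint of how this might be done: it contains isosceles triangles, and its third point is the circumcentre of three of the others. Given a triangle $ABC$ and a point $P$ not on its sidelines, we write
\begin{equation}\label{centres}
O_1,\ O_2,\ O_3\quad\text{for the circumcentres of}\quad BCP,\ ABP,\ ACP,
\end{equation}
respectively. Our main result is as follows.

\begin{thm}\label{main}
Let $ABC$ be any Heron triangle with $|AB|=|AC|$. Then the points $P$ for which
$$\{A,B,C,P,O_1,O_2\}$$
is a rational 6-cluster are dense in the plane.
\end{thm}

\begin{cor}\label{en}
For each $n$ with $3\leq n\leq6$ there are infinitely many pairwise non-similar primitive $n$-clusters.
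\end{cor}

One choice of $P$ can be written down in closed form. The first few cases are listed in Table \ref{examples}, scaled so that the quadrilateral has integer sides and diagonals.

\begin{thm}\label{explicit}
Let $ABC$ be a Heron triangle with $|AB|=|AC|=1$, and set $\si=2-|BC|^2$ and
\begin{equation}\label{FGH}
F=8+4\si+2\si^2-\si^3,\quad G=\si^3+2\si^2+4\si-8,\quad H=3\si^3+2\si^2-12\si+8.
\end{equation}
Then there is a point $P$ with
\begin{equation}\label{lengths}
|AP|=\frac{|\si G|}{H},\qquad |BP|=\frac{|\si-1|F}{H},\qquad |CP|=1,
\end{equation}
and for this point $\{A,B,C,P,O_1,O_2\}$ is a rational 6-cluster.
\end{thm}

\begin{table}[ht]
\centering
\caption{Quadrilaterals which, with two circumcentres, form rational 6-clusters.}
\label{examples}
\smallskip
\begin{tabular}{|r||r|r|r|r|}
\hline
$\si$ & $|AB|=|AC|=|CP|$ & $|BC|$ & $|AP|$ & $|BP|$\\
\hline\hline
$14/25$ & 59425 & 71310 & 67774 & 114851\\
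$-14/25$ & 361825 & 578920 & 133826 & 249951\\
$238/169$ & 175693921 & 135149170 & 315387842 & 308209821\\
$-238/169$ & 1044489121 & 1928287608 & 894584642 & 1120556063\\
\hline
\end{tabular}
\end{table}

This leaves $n=7$ as the only value for which clusters are known but the conjecture is open. We do not settle that case. However, by including the third circumcentre we come within a single condition of doing so, in two different ways.

\begin{thm}\label{seven}
Let $ABC$ be a Heron triangle with $|AB|=|AC|$ and vertices in $\Q^2$, and let ${\cal S}(P)=\{A,B,C,P,O_1,O_2,O_3\}$.
\begin{enumerate}
\item[(i)] For a dense set of points $P$, the set ${\cal S}(P)$ consists of seven points of $\Q^2$ in general position, and at least $20$ of their $21$ distances are rational.
\item[(ii)] For infinitely many points $P$, the set ${\cal S}(P)$ consists of seven points of $\Q^2$ with all $21$ distances rational, no three collinear, and exactly one concyclic quadruple.
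\end{enumerate}
\end{thm}

The paper is organized as follows. In section 2 we show that 19 of the 21 directions determined by ${\cal S}(P)$ are monomials in just three of them, with constant coefficients, and we give a criterion for a certain elliptic curve to have positive rank. Section 3 contains the proofs of Theorems \ref{main} and \ref{seven}. The explicit family is treated in section 4, and we end with some conclusions.

\section{Circumcentres and elliptic curves}

\subsection{Directions and rational distances}

We identify the plane with $\C$, so that $\Q^2=\Q(\ri)$. The \emph{direction} (classically, the complex slope) of a pair of distinct points is
$$[UV]=[VU]=\frac{U-V}{\bar U-\bar V}.$$
Two lines are parallel when their directions are equal, and perpendicular when their directions differ by a sign. Let $\cG$ be the multiplicative group
$$\cG=\{\,z^2:\ z\in\Q(\ri),\ |z|=1\,\},$$
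and note that $-1\in\cG$. All the properties of a cluster can be read off from directions, by means of the following standard facts.

\begin{lem}\label{basic}
Let $U,V,X,Y$ be distinct points.
\begin{enumerate}
\item[(i)] They lie on a common circle or line if and only if $[UX]/[VX]=[UY]/[VY]$.
\item[(ii)] If $O$ is the circumcentre of the triangle $UVX$, then $[OU]=-[UV][UX]/[VX]$.
\item[(iii)] If $U,V\in\Q(\ri)$, then $|UV|$ is rational if and only if $[UV]\in\cG$.
\end{enumerate}
\end{lem}
\begin{proof}
The condition in (i) says that the cross-ratio of the four points is real. For (ii), take $O=0$ and let $R$ be the circumradius. Then $\bar U=R^2/U$, and likewise for $V,X$, so $[OU]=U^2/R^2$ and $[UV]=-UV/R^2$, and the formula follows. For (iii), put $Z=U-V$. If $|Z|\in\Q$ then $[UV]=(Z/|Z|)^2\in\cG$. Conversely, if $Z/\bar Z=z^2$ with $z\in\Q(\ri)$ and $|z|=1$, then $Z/z$ is a real element of $\Q(\ri)$, so $|Z|=\pm Z/z\in\Q$.
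\end{proof}

From now on we fix an isosceles Heron triangle with apex angle $2\theta$. After a rational rescaling and a rigid motion we may take
\begin{equation}\label{ABC}
A=0,\qquad B=e^{\ri\theta},\qquad C=e^{-\ri\theta},\qquad 0<\theta<\pi/2.
\end{equation}
The base $2\sin\theta$ and the area $\sin\theta\cos\theta$ are rational, so $B,C\in\Q(\ri)$. (If the original vertices were in $\Q^2$, this change of coordinates therefore preserves $\Q^2$.) In particular $\theta\neq\pi/6,\pi/4$, so on setting
$$w=e^{2\ri\theta}\in\cG,\qquad \si=w+w^{-1}=2-|BC|^2,$$
we have $w^2\neq1$ and $\si\neq0,1$. For a point $P\neq A,B,C$ let
$$\al=[AP],\qquad\be=[BP],\qquad\gam=[CP].$$
We call $P$ \emph{admissible} if it lies on none of the sidelines of $ABC$, nor on its circumcircle, nor on the circle with centre $A$ through $B$ and $C$. Equivalently, $P\neq A,B,C$ and
\begin{equation}\label{adm}
\al\neq w^{\pm1},\qquad \be\neq-1,\qquad \be/\gam\neq w^2,\qquad \be/\gam\neq w.
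\end{equation}

\begin{propn}\label{dirs}
If $P$ is admissible, then the seven points of ${\cal S}(P)$ are distinct, and all their directions except $[CO_2]$ and $[BO_3]$ are given by Table \ref{dirtable}. If moreover $P\in\Q(\ri)$ and $\al,\be,\gam\in\cG$, then ${\cal S}(P)\subset\Q(\ri)$ and the corresponding $19$ distances are rational.
\end{propn}

\begin{table}[ht]
\centering
\caption{Directions in the configuration ${\cal S}(P)$.}
\label{dirtable}
\smallskip
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c||c|c|c|c|c|c|}
\hline
 & $B$ & $C$ & $P$ & $O_1$ & $O_2$ & $O_3$\\
\hline\hline
$A$ & $w$ & $1/w$ & $\al$ & $1$ & $-w\al/\be$ & $-\al/(w\gam)$\\
$B$ & & $-1$ & $\be$ & $\be/\gam$ & $-w\be/\al$ & $*$\\
$C$ & & & $\gam$ & $\gam/\be$ & $*$ & $-\gam/(w\al)$\\
$P$ & & & & $\be\gam$ & $-\al\be/w$ & $-w\al\gam$\\
$O_1$ & & & & & $-\be$ & $-\gam$\\
$O_2$ & & & & & & $-\al$\\
\hline
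\end{tabular}
\end{table}

\begin{proof}
The circumcentres are distinct because $A,B,C,P$ are not concyclic. We have $O_1\neq A$ by admissibility, while $O_2\neq C$ and $O_3\neq B$ because $ABC$ is not equilateral. The nine directions from a circumcentre to a vertex of its own triangle are given by Lemma \ref{basic}(ii). The lines $O_1O_2$, $O_1O_3$, $O_2O_3$ are the perpendicular bisectors of $BP$, $CP$, $AP$, which accounts for the last two rows. Finally, $A$ and $O_1$ both lie on the real axis, which is the perpendicular bisector of $BC$. The circumcentre of a triangle with vertices in $\Q(\ri)$ lies in $\Q(\ri)$, so the second assertion follows from Lemma \ref{basic}(iii).
\end{proof}

It is convenient to use $O_2$ and $O_3$, rather than $P$, as the independent variables. They lie on the perpendicular bisectors of $AB$ and $AC$, so we can write
\begin{equation}\label{xy}
O_2=\tfrac12B(1+\ri x),\qquad O_3=\tfrac12C(1-\ri y),\qquad x,y\in\R.
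\end{equation}
The two bisectors cross at the circumcentre of $ABC$, where $x=y=-\tan\theta$. Suppose that $x,y\neq-\tan\theta$ and that $A$ is not on the line $O_2O_3$, and let $P(x,y)$ be the mirror image of $A$ in that line. Then $P(x,y)\neq A,B,C$, and $O_2,O_3$ are indeed the circumcentres in (\ref{centres}). Thus, by Lemma \ref{basic}(ii),
\begin{equation}\label{abg}
\al=-[O_2O_3],\qquad \be=-\frac{w\al}{[AO_2]},\qquad \gam=-\frac{\al}{w[AO_3]}.
\end{equation}
Every admissible point has the form $P(x,y)$, and the real and imaginary parts of all seven points are rational functions of $x,y$ with coefficients in $\Q$.

Upon introducing the constant
\begin{equation}\label{kappa}
\ka=\ri-2\ri w^{-1}=-2\sin2\theta+\ri(1-\si),
\end{equation}
we find from (\ref{xy}) that
\begin{equation}\label{diffs}
\begin{aligned}
O_2-A&=\tfrac{\ri}{2}B(x-\ri), & O_2-C&=\tfrac{\ri}{2}B(x-\ka),\\
O_3-A&=-\tfrac{\ri}{2}C(y+\ri),\qquad & O_2-O_3&=\tfrac{\ri}{2}C\big(y-\la(x)\big),
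\end{aligned}
\end{equation}
where $\la(x)=-wx+\ri(w-1)$ satisfies
\begin{equation}\label{lambda}
\la(x)+\ri=-w(x-\ri),\qquad \la(x)-\ri=-w(x-\ka).
\end{equation}
By (\ref{abg}) and Proposition \ref{dirs}, to make all the distances in Theorem \ref{main} rational we need only find $x,y\in\Q$ for which the four numbers (\ref{diffs}) have rational modulus. The first two involve $x$ alone, and once $x$ is chosen the other two pose a problem of exactly the same form for $y$.

\subsection{Points on a line at rational distance from two given points}

For $\zeta\in\Q(\ri)$, define
$$\Lambda(\zeta)=\{\,x\in\Q:\ |x-\ri|\in\Q\ \text{ and }\ |x-\zeta|\in\Q\,\}.$$
Sets of this kind are governed by curves of genus one, whose use in rational distance problems goes back at least to Huff \cite{huff} and Peeples \cite{peeples}. We rely on the consequence of Mazur's theorem \cite{mazur} that an elliptic curve over $\Q$ has at most 16 rational torsion points.

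\begin{lem}\label{dense}
Let $\zeta=p+\ri q$ with $p,q\in\Q$, $p\neq0$ and $q\neq0,\pm1$, and suppose that $|\zeta-\ri|$ and $|\zeta+\ri|$ are rational. Then $\Lambda(\zeta)$ contains the four numbers
\begin{equation}\label{four}
\xi_\pm=\frac{p}{1\pm q},\qquad \xi_0=\frac{p^2+q^2-1}{2p},\qquad \xi_*=\frac{W^2-1}{2W},\quad\text{where}\quad W=\frac{q^2-1}{2p}.
\end{equation}
If these are distinct, then $\Lambda(\zeta)$ is dense in $\R$.
\end{lem}
\begin{proof}
The first assertion follows from the identities
\begin{gather*}
|\xi_\pm-\ri|=\frac{|\zeta\pm\ri|}{|1\pm q|},\qquad |\xi_\pm-\zeta|=|q|\,|\xi_\pm-\ri|,\\
|\xi_0-\ri|=|\xi_0-\zeta|=\frac{|\zeta-\ri|\,|\zeta+\ri|}{2|p|},\\
|\xi_*-\ri|=\frac{W^2+1}{2|W|},\qquad |\xi_*-\zeta|=\frac{W^2+q^2}{2|W|},
\end{gather*}
where the last one uses $\xi_*-p=(W^2-q^2)/(2W)$. Now consider the curve
$$E:\qquad U^2=X^2+Z^2,\qquad V^2=(X-pZ)^2+q^2Z^2$$
in $\Proj^3$. The four roots $\pm\ri,\zeta,\bar\zeta$ of the right-hand sides are distinct, so $E$ is a smooth intersection of two quadrics and has genus one. The map $(X:Z)$ from $E$ to $\Proj^1$ has degree four and no real branch points. There are four rational points of $E$ above $\infty$, one of which we take as the origin, and four above each element of $\Lambda(\zeta)$. So if the numbers (\ref{four}) are distinct then $E(\Q)$ has at least 20 elements, and is therefore infinite.

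The closure of an infinite subgroup of $E(\R)$ contains the identity component. The image of this component in $\Proj^1(\R)$ is both open and closed, hence is all of $\Proj^1(\R)$. It follows that $\Lambda(\zeta)\cup\{\infty\}$, which is the image of $E(\Q)$, is dense.
\end{proof}

\section{Proof of main results}

We first show that Lemma \ref{dense} applies at both stages of the construction.

\begin{propn}\label{stage1}
For every isosceles Heron triangle, $\Lambda(\ka)$ is dense in $\R$.
\end{propn}
\begin{proof}
By (\ref{kappa}) we have $p=-2\sin2\theta\neq0$ and $q=1-2\cos2\theta\neq0,\pm1$, while $|\ka-\ri|=2$ and $|\ka+\ri|=4\sin\theta$ are rational. The formulae (\ref{four}) become
$$\xi_+=-\cot\theta,\qquad\xi_-=-\tan2\theta,\qquad\xi_0=-\tan\theta,\qquad W=\cos2\theta\tan\theta.$$
The first three are distinct, since $\tan^2\theta\neq1,\tfrac13$. Write $\cos\theta=c_1/c_3$ and $\sin\theta=c_2/c_3$ for a primitive Pythagorean triple $(c_1,c_2,c_3)$, and let $\ell$ be a prime factor of $c_3$. Then $\ell$ is odd, and it divides none of $c_1$, $c_2$, $c_1^2-c_2^2$. Hence $\xi_\pm$ and $\xi_0$ are $\ell$-adic units. On the other hand $W=(c_1^2-c_2^2)c_2/(c_1c_3^2)$ has negative $\ell$-adic valuation, and so does $\xi_*=\frac12(W-W^{-1})$. Thus all four numbers are distinct.
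\end{proof}

\begin{propn}\label{stage2}
For all but finitely many $x\in\Lambda(\ka)$, the set $\Lambda\big(\la(x)\big)$ is dense in $\R$.
\end{propn}
\begin{proof}
By (\ref{lambda}), the condition $x\in\Lambda(\ka)$ ensures that $|\la(x)\pm\ri|$ are rational. The real and imaginary parts of $\la(x)$ are
$$p=-x\cos2\theta-\sin2\theta,\qquad q=-x\sin2\theta+\cos2\theta-1.$$
Both are non-constant, so only finitely many $x$ are excluded by the requirements $p\neq0$, $q\neq0,\pm1$. As $x\to\infty$ we have $|p|\to\infty$ and $q/p\to m=\tan2\theta\neq0$, and therefore
$$\xi_\pm\to\pm\frac1m,\qquad \frac{\xi_0}{p}\to\frac{1+m^2}{2},\qquad \frac{\xi_*}{p}\to\frac{m^2}{4}.$$
So (\ref{four}) gives four different rational functions of $x$, and their values are distinct for all but finitely many $x$.
\end{proof}

It remains to deal with general position. We do this by studying the configuration along one special curve in the $(x,y)$ plane, namely the hyperbola
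\begin{equation}\label{hyp}
(x+\rho)(y+\rho)=\rho^2-3,\qquad\rho=\cot\theta,
\end{equation}
on which all 21 directions turn out to be monomials in the two functions
\begin{equation}\label{uv}
u=\frac{x-\ri}{x+\ri},\qquad v=\frac{x-\ka}{x-\bar\ka}.
\end{equation}

\begin{propn}\label{special}
For all but finitely many real points $(x,y)$ on the curve (\ref{hyp}), the point $P=P(x,y)$ is defined and admissible, the directions in ${\cal S}(P)$ are given by Table \ref{spectable}, no three of the seven points are collinear, and $B,C,O_2,O_3$ is the only concyclic quadruple.
\end{propn}

\begin{table}[ht]
\centering
\caption{Directions along the curve (\ref{hyp}).}
\label{spectable}
\smallskip
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c||c|c|c|c|c|c|}
\hline
 & $B$ & $C$ & $P$ & $O_1$ & $O_2$ & $O_3$\\
\hline\hline
$A$ & $w$ & $1/w$ & $wv/u$ & $1$ & $-wu$ & $-1/(w^2v)$\\
$B$ & & $-1$ & $wv/u^2$ & $1/(wuv)$ & $-w/u$ & $-1/u$\\
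$C$ & & & $w^2v^2/u$ & $wuv$ & $-wv$ & $-v$\\
$P$ & & & & $w^3v^3/u^3$ & $-wv^2/u^3$ & $-w^4v^3/u^2$\\
$O_1$ & & & & & $-wv/u^2$ & $-w^2v^2/u$\\
$O_2$ & & & & & & $-wv/u$\\
\hline
\end{tabular}
\end{table}

\begin{proof}
The numbers $\pm\ri,\ka,\bar\ka$ are distinct. Hence a monomial $u^jv^l$ with $(j,l)\neq(0,0)$ is a non-constant rational function of $x$, and takes any given value only finitely often. We use this repeatedly to discard finitely many $x$.

From (\ref{ABC}) and (\ref{kappa}),
$$\rho+\ri=\frac{B}{\sin\theta},\qquad \rho+\ka=\frac{(\si-1)C}{\sin\theta},\qquad (\rho+\ri)(\rho+\ka)=\rho^2-3\neq0.$$
So (\ref{hyp}) can be written in either of the forms
$$y-\ri=-\frac{(\rho+\ri)(x-\ka)}{x+\rho},\qquad y-\ka=-\frac{(\rho+\ka)(x-\ri)}{x+\rho},$$
and the complex conjugate equations hold as well. Since $O_3-A=-\frac{\ri}{2}C(y+\ri)$ and $O_3-B=-\frac{\ri}{2}C(y-\bar\ka)$, these yield
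$$O_3-A=\frac{\ri C^2(x-\bar\ka)}{2(x+\rho)\sin\theta},\qquad O_3-B=\frac{\ri(\si-1)(x+\ri)}{2(x+\rho)\sin\theta}.$$
Next, $(x+\rho)(O_2-O_3)$ is a quadratic polynomial in $x$ with leading coefficient $\frac{\ri}{2}B$. It vanishes at the complex value $x=\ka$, where $y=\ri$ and (\ref{xy}) gives $O_2=O_3=C$. It also vanishes at $x=-\ri$, where $y=\bar\ka$ and $O_2=O_3=B$. Therefore
$$O_2-O_3=\frac{\ri B(x-\ka)(x+\ri)}{2(x+\rho)}.$$
Together with (\ref{diffs}), these formulae give
$$[AO_2]=-wu,\quad[CO_2]=-wv,\quad[AO_3]=-\frac1{w^2v},\quad[BO_3]=-\frac1u,\quad[O_2O_3]=-\frac{wv}{u}.$$
Apart from finitely many points we have $x,y\neq-\tan\theta$ and $[AO_2]\neq[O_2O_3]$, so $P(x,y)$ is defined, and (\ref{abg}) shows that
$$\al=\frac{wv}{u},\qquad\be=\frac{wv}{u^2},\qquad\gam=\frac{w^2v^2}{u}.$$
The conditions (\ref{adm}) thus hold with finitely many exceptions, and Table \ref{spectable} follows from Table \ref{dirtable}. As $w^2\neq1$, its 21 entries are distinct functions of $x$. So, again with finitely many exceptions, no three points are collinear.

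By the pigeonhole principle, any four of the points include two from one of the sets $\{B,C\}$, $\{P,O_1\}$, $\{A,O_2,O_3\}$. For each of the five resulting pairs $(U,V)$, Table \ref{ratiotable} lists the ratio $[UX]/[VX]$ for the other five points $X$. Within each row these are distinct functions of $x$, except for $X=O_2,O_3$ in the first row and $X=B,C$ in the last. The statement about concyclic quadruples now follows from Lemma \ref{basic}(i).
\end{proof}

\begin{table}[ht]
\centering
\caption{The ratios $[UX]/[VX]$ along the curve (\ref{hyp}), with columns labelled by $X$.}
\label{ratiotable}
\smallskip
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|c||c|c|c|c|c|c|c|}
\hline
$U,V$ & $A$ & $B$ & $C$ & $P$ & $O_1$ & $O_2$ & $O_3$\\
\hline\hline
$B,C$ & $w^2$ & & & $\frac1{wuv}$ & $\frac1{(wuv)^2}$ & $\frac1{uv}$ & $\frac1{uv}$\\
$P,O_1$ & $\frac{wv}{u}$ & $\frac{w^2v^2}{u}$ & $\frac{wv}{u^2}$ & & & $\frac vu$ & $\frac{w^2v}{u}$\\
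$A,O_2$ & & $-u$ & $-\frac1{w^2v}$ & $-\frac{u^2}{v}$ & $-\frac{u^2}{wv}$ & & $\frac{u}{w^3v^2}$\\
$A,O_3$ & & $-wu$ & $-\frac1{wv}$ & $-\frac{u}{w^3v^2}$ & $-\frac{u}{w^2v^2}$ & $\frac{u^2}{v}$ & \\
$O_2,O_3$ & $w^3uv$ & $w$ & $w$ & $\frac1{w^3uv}$ & $\frac1{wuv}$ & & \\
\hline
\end{tabular}
\end{table}

\begin{cor}\label{generic}
There is a proper algebraic subset ${\cal Z}\subset\R^2$ such that, for $(x,y)\notin{\cal Z}$, the point $P=P(x,y)$ is defined and admissible, and ${\cal S}(P)$ is in general position.
\end{cor}
\begin{proof}
There are finitely many ways in which the conclusion can fail, each given by the vanishing of a rational function of $x,y$. By Proposition \ref{special} none of these functions is identically zero, except possibly the one expressing that $B,C,O_2,O_3$ are concyclic. But for fixed $x$ with $O_2$ not on the line $BC$, the circle through $B,C,O_2$ contains $O_3$ for at most two values of $y$. So this function is also non-zero.
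\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{seven}]
By Propositions \ref{stage1} and \ref{stage2}, the set
$${\cal D}=\{\,(x,y):\ x\in\Lambda(\ka),\ y\in\Lambda(\la(x))\,\}\setminus{\cal Z}$$
is dense in $\R^2$. The map $(x,y)\mapsto P(x,y)$ is continuous on its open domain, and its image contains every admissible point, so the image of ${\cal D}$ is dense in the plane. Let $(x,y)\in{\cal D}$ and $P=P(x,y)$. The seven points of ${\cal S}(P)$ lie in $\Q(\ri)$, and are in general position by Corollary \ref{generic}. By (\ref{diffs}), the distances $|AO_2|$, $|CO_2|$, $|AO_3|$ and $|O_2O_3|$ are rational. Hence $\al,\be,\gam\in\cG$ by (\ref{abg}), and Proposition \ref{dirs} shows that every distance except possibly $|BO_3|$ is rational. This proves Theorem \ref{seven}(i), and omitting $O_3$ gives Theorem \ref{main}.

For Theorem \ref{seven}(ii), take $x$ in the infinite set $\Lambda(\ka)$ and define $y\in\Q$ by (\ref{hyp}), avoiding $x=-\rho$ and the exceptions in Proposition \ref{special}. Then $u,v\in\cG$, so every entry of Table \ref{spectable} lies in $\cG$ and all 21 distances are rational. Different values of $x$ give different points $P$, since $P$ determines $O_2$.
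\end{proof}

\begin{proof}[Proof of Corollary \ref{en}]
Theorem \ref{main} provides, for each isosceles Heron triangle and each $n$ with $3\leq n\leq6$, an $n$-cluster containing a similar triangle. There are infinitely many shapes of such triangles, and each cluster contains at most 20 triangles, so there are infinitely many similarity classes of $n$-clusters. Each class has a primitive member, by Fricke's theorem that a finite subset of $\Q^2$ with integer distances is congruent to a subset of $\Z^2$ (see section 2 of \cite{knrs}).
\end{proof}

\section{Quadrilaterals with three equal sides}

The family in Theorem \ref{explicit} comes from taking $x=\xi_*$ in Proposition \ref{stage1}, and then reflecting $A$ in the line $CO_2$. It can be verified directly with the help of the polynomials
\begin{gather*}
f=w^3-3w^2-w-1,\qquad g=w^3+w^2+3w-1,\qquad N=8w(w^4-1),\\
h=w^3+w^2-w+3,\qquad k=3w^3-w^2+w+1.
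\end{gather*}
With $\si=w+w^{-1}$ and $F,G,H$ as in (\ref{FGH}), expanding both sides shows that
\begin{equation}\label{ids}
\begin{aligned}
g^2-f^2&=N, & k^2+w^2h^2&=w^4\si G, & fg&=-w^3F,\\
g^2-h^2&=N/w,\quad & (1-w)k^2+w^2h^2&=w(\si-1)f^2,\quad & hk&=w^3H.
\end{aligned}
\end{equation}
Since $\bar w=w^{-1}$, we also have
\begin{equation}\label{conj}
\bar f=-g/w^3,\quad\bar g=-f/w^3,\quad\bar h=k/w^3,\quad \bar k=h/w^3,\quad\bar N=-N/w^6,
\end{equation}
so $|f|^2=|g|^2=F$ and $|h|^2=|k|^2=H$. In this section we set
$$u=g^2/f^2,\qquad v=h^2/k^2.$$
In order to obtain general position for every triangle, with no exceptions, we use reduction modulo the square of a Gaussian prime.

\begin{lem}\label{indep}
The numbers $f,g,h,k,N,G$ are non-zero, and $u,v\in\cG$. Suppose that $\epsilon\, w^ru^jv^l=1$ with $\epsilon=\pm1$ and $r,j,l\in\Z$. Then $r=0$, and if $|l|\leq2$ then also $\epsilon=1$ and $j=l=0$.
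\end{lem}
\begin{proof}
The number $B\in\Q(\ri)$ has norm 1 and is not a unit of $\Z[\ri]$. So it has positive valuation at some prime $\mathfrak p$ of $\Z[\ri]$ and negative valuation at $\bar{\mathfrak p}$, and $\mathfrak p$ lies over a split prime $\ell\geq5$. Modulo $\mathfrak p^2$ we have
$$w\equiv0,\qquad f\equiv g\equiv-1,\qquad h\equiv3,\qquad k\equiv1,\qquad k^2+w^2h^2\equiv1.$$
With (\ref{ids}) and (\ref{conj}), this gives the first assertion. It also shows that $u\equiv1$ and $v\equiv9$ are units at $\mathfrak p$, which forces $r=0$. We then have $9^{|l|}\equiv\epsilon\pmod{\ell^2}$. None of $2,8,10,80,82$ is divisible by the square of an odd prime, so if $|l|\leq2$ then $l=0$ and $\epsilon=1$. Finally, if $j\neq0$ then $u$ is a root of unity in $\Q(\ri)$ congruent to 1 modulo $\mathfrak p$. Hence $u=1$, which contradicts $g^2-f^2=N\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{explicit}]
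Let $O=Bg^2/N$. By (\ref{ids}), $O-B=Bf^2/N$ and $O-C=Bh^2/N$. Thus $|OA|=|OB|$, and $[CO]=-wv$ by (\ref{conj}). The mirror image of $A=0$ in the line $CO$ is $P=C-[CO]\,\bar C$, and by (\ref{ids}) it satisfies
$$P-A=\frac{Cw^4\si G}{k^2},\qquad P-B=\frac{B(\si-1)f^2}{k^2},\qquad P-C=\frac{Cw^2h^2}{k^2}.$$
Taking moduli gives (\ref{lengths}), while dividing by complex conjugates gives
$$\al=wv,\qquad\be=wv/u,\qquad\gam=w^3v^2.$$
By Lemma \ref{indep} these lie in $\cG$ and satisfy (\ref{adm}). Also $|OP|=|OA|=|OB|$, so $O_2=O$ and $[CO_2]=-wv\in\cG$. By Proposition \ref{dirs}, the points $A,B,C,P,O_1,O_2$ lie in $\Q(\ri)$ and have rational mutual distances.

Reading along the rows of Table \ref{dirtable}, their 15 directions are
\begin{gather*}
w,\ \ \frac1w,\ \ wv,\ \ 1,\ \ -wu;\qquad -1,\ \ \frac{wv}{u},\ \ \frac1{w^2uv},\ \ -\frac wu;\\
w^3v^2,\ \ w^2uv,\ \ -wv;\qquad \frac{w^4v^3}{u},\ \ -\frac{wv^2}{u};\qquad -\frac{wv}{u}.
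\end{gather*}
These are formally distinct, and where the exponents of $w$ agree, those of $v$ differ by at most 2. So they are distinct numbers by Lemma \ref{indep}, and no three points are collinear. Any four of the points include one of the pairs $(U,V)$ below, and the ratios $[UX]/[VX]$ for the remaining four points $X$ are
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{lllll}
(B,C): & w^2, & 1/(w^2uv), & 1/(w^2uv)^2, & 1/(uv);\\
(P,O_1): & wv, & w^3v^2, & wv/u, & v;\\
(A,O_2):\quad & -u, & -1/(w^2v), & -u/v, & -u/(wv).
\end{array}
$$
By Lemma \ref{indep} again, the entries in each row are distinct, so no four points are concyclic.
\end{proof}

\begin{remark}
In this family the coordinates, and the distances up to sign, are rational functions of $t=\tan(\theta/2)$, and every rational $t\in(0,1)$ is allowed. There are $\gg T^2$ such values of height at most $T$, and after clearing denominators they give 6-clusters whose diameters are bounded by a fixed power of $T$. Each similarity class occurs at most 20 times. Hence there is a constant $c>0$ such that, for all large $D$, there are at least $D^c$ pairwise non-similar 6-clusters of diameter at most $D$.
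\end{remark}

\section{Conclusions}

We have proved the planar Erd\H{o}s--Noll conjecture for up to six points, in the strong form that every isosceles Heron triangle has a dense set of extensions to rational 6-clusters. The construction works because adjoining a circumcentre to a rational quadrilateral in $\Q^2$ creates only one distance that is not automatically rational. For the first circumcentre that distance lies along the axis of the isosceles triangle. For the second it depends only on the variable $x$, so the remaining conditions can be solved in two stages, each on a curve of genus one.

The method has not produced an infinite family of 7-clusters, and it says nothing about the existence of a Heron triangle with three rational medians. For 7-clusters the missing step can be stated precisely. By (\ref{xy}), the last distance $|BO_3|$ is rational exactly when $|y-\ka|$ is, so we would need infinitely many pairs $(x,y)\notin{\cal Z}$ with
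$$x\in\Lambda(\ka),\qquad y\in\Lambda(\ka),\qquad |y-\la(x)|\in\Q,$$
where $\theta$ is also allowed to vary. The hyperbola (\ref{hyp}) supplies infinitely many solutions of these three conditions, at the price of one concyclic quadruple. We do not know whether any other curve avoids paying that price.

\end{document}
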